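\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\title{Soap bubbles of finite perimeter in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ritor\'e and Rosales (2008) proved that Pansu spheres are the only closed connected $\mathcal{C}^2$ surfaces in the first Heisenberg group which are stationary for the isoperimetric problem. In Euclidean space, Delgadino and Maggi (2019) extended Alexandrov's theorem to all sets of finite perimeter. We show that the analogous extension is false in the Heisenberg group. More precisely, we construct infinitely many bounded domains, each bounded by an embedded torus, which are stationary with respect to all smooth deformations. The tori are real analytic outside finitely many closed horizontal curves, and the jump of the horizontal normal across these curves can be made arbitrarily small. They are built from an integrable motion of planar equilateral polygons.

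For contact deformations, which are the ones that preserve the class of all sets of finite horizontal perimeter, we show that uniqueness fails in every Heisenberg group, even among domains with real analytic boundary.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 53C17, 49Q20, 53A10, 49Q10.}
\paragraph{\small Keywords.}{\small Heisenberg group, Alexandrov theorem, sets of finite perimeter, constant mean curvature, contact variations.}
\tableofcontents

\section{Introduction}

By Alexandrov's theorem \cite{Al}, a closed, connected and embedded hypersurface of constant mean curvature in Euclidean space is a round sphere. In variational terms, balls are the only smooth bounded domains at which the isoperimetric quotient is stationary. This formulation makes sense for sets of finite perimeter, whose boundaries need not be regular. Delgadino and Maggi \cite{DM} proved that the theorem survives in this generality: a stationary set of finite perimeter and finite volume is a finite union of equal balls with disjoint interiors. Related uniqueness theorems hold for elliptic anisotropic perimeters \cite{DKS}, under a mild assumption on the boundary, and in a class of warped products \cite{MS}.

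We study the same question in the sub-Riemannian Heisenberg groups $\He^n$, where area is replaced by the horizontal perimeter $\Per$. The model soap bubbles are the spheres found by Pansu \cite{Pa}. In $\He^1$ such a sphere is swept out by the horizontal lifts, starting at the origin, of all circles of a given radius through $0$. Ritor\'e and Rosales \cite{RR08}, using the analysis of the characteristic set in \cite{CHMY}, proved the counterpart of Alexandrov's theorem: every compact connected stationary $\mathcal{C}^2$ surface in $\He^1$ is congruent to a Pansu sphere. For $n\geq2$ there are characterizations under rotational symmetry \cite{RR06} and under umbilicity \cite{CCHY}. In the Riemannian Heisenberg space, the closed stable surfaces were recently classified by Espinar and Mira \cite{EM}.

In this geometry the $\mathcal{C}^2$ hypothesis is a serious restriction, since even perimeter minimizing surfaces in $\He^1$ need not be $\mathcal{C}^2$; see \cite{CHY,MSV,Ri}. One is therefore led to the following problem.
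\begin{quote}
\emph{Is every bounded stationary set of finite horizontal perimeter a finite union of Pansu balls?}
\end{quote}
As far as we know, this has not been decided in any $\He^n$. There are two ways to read the word ``stationary''. An arbitrary diffeomorphism need not preserve the finiteness of $\Per$, so for general sets one uses only the flows of contact vector fields; see \cite{Mo}. If the set also has finite Euclidean perimeter, one can use all smooth vector fields, as Ritor\'e and Rosales do. We call the two notions \emph{contact stationary} and \emph{stationary}; see Definition \ref{def:stat}. Our main result gives a negative answer in $\He^1$ for the stronger notion, and hence for both.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{intro1}
For every $\delta>0$ there are bounded connected open sets $E\subset\He^1$ of finite Euclidean perimeter with the following properties.
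\begin{enumerate}[{\rm (a)}]
\item $E$ is stationary with mean curvature $1$.
\item $\partial E$ is homeomorphic to a torus. Outside finitely many closed horizontal curves it is a real analytic surface without characteristic points.
\item Every point of $\partial E$ has a neighbourhood in which the horizontal unit normal oscillates by less than $\delta$.
\end{enumerate}
Infinitely many of these sets are pairwise distinct up to isometries and dilations.
\end{theorem}

By (c) and a theorem of Monti and Vittone \cite{MV}, the boundary is locally an intrinsic Lipschitz graph. Thus the theorem of Ritor\'e and Rosales already fails for intrinsic Lipschitz domains. In higher dimensions we answer the question for the notion that applies to all sets of finite horizontal perimeter.

\begin{theorem}[cf.\ Theorem \ref{thm:contact}]\label{intro2}
For every $n\geq1$ there is a contact stationary bounded domain in $\He^n$ whose boundary is real analytic, has no characteristic points and is diffeomorphic to $\bS^1\times\bS^{2n-1}$.
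\end{theorem}

None of these sets is equivalent to a union of Pansu balls with disjoint interiors, because its boundary contains no topological sphere of dimension $2n$. That contact stationarity is weaker than stationarity, even for smooth surfaces, was observed by Golo \cite{Go} in connection with the Bernstein problem.

We now describe the proof of Theorem \ref{intro1}. A surface of constant mean curvature in $\He^1$ is ruled by horizontal lifts of circles \cite{CHMY,RR08}. Two ruled pieces can be joined along a horizontal curve, without creating first variation, if their rulings meet the curve at equal angles. This condition goes back to \cite{CHY}. In \cite{CHY,Ri,RR08} it is used for pieces that lie on opposite sides of the curve. We let the two pieces lie on the \emph{same} side. The surface then has a cuspidal edge, and a ruling that arrives at the edge is reflected like a billiard trajectory. Section \ref{sec:strips} contains the first variation formula for such surfaces.

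The centres of the circles and the points of reflection form a moving equilateral polygon. Its motion is the semi-discrete modified Korteweg--de Vries flow of discrete curve theory \cite{DS,HK}. In Section \ref{sec:flow} we write down a family of solutions in which the curvature of the polygon is an affine function of the squared distance to a point. The ansatz is a discrete version of the equation of the curves studied by Wegner \cite{We}, which also occur in magnetic billiards \cite{BMS}. All the identities that we need are verified directly.

The simplest members of the family are vertical columns shaped like a screw with sharp grooves. In Section \ref{sec:tori} we show that certain columns can be bent into large embedded rings. The short Section \ref{sec:contact} is independent of this construction and proves Theorem \ref{intro2}.

Two related questions are not settled here. The tori of Theorem \ref{intro1} are not Lipschitz surfaces in the Euclidean sense, and uniqueness may still hold for Euclidean Lipschitz domains. Also, Theorem \ref{intro2} does not decide whether uniqueness holds for $n\ge2$ when all smooth deformations are allowed. Finally, our results concern stationary sets and have no bearing on Pansu's conjecture about minimizers.

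\section{Preliminaries}

\subsection{Notation and basic facts}

For $v,w\in\C^n$ we put $v\bullet w=\re\sum\bar v_jw_j$ and $v\times w=(iv)\bullet w$. Then
\[
(iv)\times w=-v\bullet w,\qquad v\times(iw)=v\bullet w .
\]
The Heisenberg group is $\He^n=\C^n\times\R$ with the product $(z,t)(z',t')=(z+z',t+t'+\frac12z\times z')$. We set $T=\partial_t$ and
\[
\omega=dt-\tfrac12\,z\times dz .
\]
This form is left invariant. A vector is \emph{horizontal} if it lies in $\ker\omega$. We identify a horizontal vector with its projection to $\C^n$, which also defines its length. If $V,V'$ are arbitrary vectors with projections $v,v'$, then $d\omega(V,V')=-v\times v'$. Hence a vector field $U$ with projection $\zeta$ and $w=\omega(U)$ satisfies
\begin{equation}\label{eq:lie}
L_U\omega=dw-\zeta\times dz .
\end{equation}
It is a \emph{contact vector field} if $L_U\omega$ vanishes on horizontal vectors. Lebesgue measure is denoted by $|\cdot|$, and its volume form by $\vol$.

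\subsection{Perimeter and stationary sets}

The horizontal perimeter $\Per(E)$ of a Borel set $E$ is the supremum of $\int_E\dive V$ over all smooth compactly supported horizontal fields $V$ with $|V|\le1$. Suppose that $E$ is bounded and has finite Euclidean perimeter, with exterior unit normal $\mathbf n$. Let $\mathbf n_H$ be the horizontal vector that represents the restriction of $\langle\mathbf n,\cdot\rangle$ to $\ker\omega$. Then (see \cite{Mo})
\begin{equation}\label{eq:per}
\Per(E)=\int_{\partial^*E}|\mathbf n_H|\,d\mathcal H^{2n}.
\end{equation}
Points with $\mathbf n_H=0$ are \emph{characteristic}. Elsewhere $\mathbf n_H/|\mathbf n_H|$ is the \emph{horizontal unit normal}.

Let $n=1$ and let $F=(z,t)$ be a surface parametrized by $(s,u)$. Since $\vol=dx\wedge dy\wedge\omega$, a vector $U$ with projection $\zeta$ and $w=\omega(U)$ satisfies
\begin{equation}\label{eq:vol}
\vol(U,F_u,F_s)=\zeta\times\big(\omega(F_s)z_u-\omega(F_u)z_s\big)+w\,z_u\times z_s .
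\end{equation}
Taking $U$ horizontal, we see that the measure in \eqref{eq:per} is
\begin{equation}\label{eq:element}
\big|\omega(F_s)z_u-\omega(F_u)z_s\big|\,ds\,du .
\end{equation}

\begin{Definition}\label{def:stat}
Let $E\subset\He^n$ be a bounded Borel set with $|E|>0$ and $\Per(E)<\infty$. We say that $E$ is \emph{stationary with mean curvature $\lambda$} if
\[
\frac{d}{d\tau}\Big|_{\tau=0}\Big(\Per(\Psi_\tau(E))-\lambda|\Psi_\tau(E)|\Big)=0
\]
for the flow $\Psi_\tau$ of every smooth compactly supported vector field. If this is required only for contact vector fields, we say that $E$ is \emph{contact stationary}.
\end{Definition}

\begin{Remark}\label{rem:mink}
The dilations $(z,t)\mapsto(rz,r^2t)$ are generated by a contact vector field, which can be cut off away from $E$ among contact fields. Both notions therefore imply the Minkowski formula
\[
(2n+1)\Per(E)=(2n+2)\lambda|E| .
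\]
In particular $\lambda>0$, and the definition says exactly that $\Per^{2n+2}/|\cdot|^{2n+1}$ is stationary at $E$.
\end{Remark}

\section{Strips of constant mean curvature}\label{sec:strips}

In this section and the next two we have $n=1$.

\subsection{The first variation of a strip}

\begin{Definition}\label{def:strip}
Let $a:\R\to\C$, $f:\R\to\bS^1$ and $p,t_0:\R\to\R$ be real analytic. Suppose that
\[
a'=(1-ip)f
\]
and that the curve $(a+f,t_0)$ is horizontal. Define $\ell(s)\in(0,\pi)$ by $\cot\ell=p$, and put $e(s,u)=f(s)\mathrm e^{iu}$. The associated \emph{strip} is the map
\[
F(s,u)=\Big(a+e,\ t_0+\tfrac u2+\tfrac12\,a\times(e-f)\Big),\qquad s\in\R,\quad 0\le u\le2\ell(s).
\]
Its \emph{initial edge} is $s\mapsto F(s,0)$ and its \emph{terminal edge} is $s\mapsto F(s,2\ell(s))$.
\end{Definition}

The curves $F(s,\cdot)$ are horizontal lifts of arcs of unit circles. Thus $\omega(F_u)=0$ and $z_u=ie$.

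\begin{Lemma}\label{lem:W}
The function $W=\omega(F_s)$ satisfies
\[
W_u=e\bullet z_s,\qquad W=\frac{2\sin(u/2)\,\sin(\ell-u/2)}{\sin\ell}.
\]
Both edges are horizontal curves. For $0<u<2\ell$ the map $F$ is an immersion without characteristic points, with horizontal unit normal $\pm e$.
\end{Lemma}

\begin{proof}
We have $W_u=d\omega(F_u,F_s)=-(ie)\times z_s=e\bullet z_s$. Since $e\bullet e_s=0$, this equals $e\bullet a'=\cos u-p\sin u$. As $W(s,0)=0$, we get $W=\sin u-p(1-\cos u)$, which is the stated expression. So $W$ vanishes on the edges and is positive between them. The remaining assertions follow from \eqref{eq:vol}.
\end{proof}

\begin{Lemma}\label{lem:firstvar}
Let $U$ be a smooth vector field with flow $\Psi_\tau$, projection $\zeta$ and $w=\omega(U)$. For $0<u<2\ell$, the derivative at $\tau=0$ of the perimeter element \eqref{eq:element} of $\Psi_\tau\circ F$ is
\[
\vol(U,F_u,F_s)\,ds\wedge du+d\eta,\qquad\text{where}\quad \eta=w\,(ie)\bullet dz-W\,\big((ie)\bullet\zeta\big)\,ds .
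\]
\end{Lemma}

\begin{proof}
Put $m=(ie)\bullet z_s$. By Lemma \ref{lem:W} we have $z_s=m\,ie+W_u\,e$ and $m_u=-W_u$. At $\tau=0$ the vector in \eqref{eq:element} is $W\,ie$, with $W>0$. By \eqref{eq:lie}, the derivative of its length is
\begin{align*}
&(w_s-\zeta\times z_s)+W\,(ie)\bullet\zeta_u-m\big(w_u-\zeta\times(ie)\big)\\
&\qquad=w_s-mw_u+W_u\,(ie)\bullet\zeta+W\,(ie)\bullet\zeta_u\\
&\qquad=w_s+\big(W\,(ie)\bullet\zeta-mw\big)_u+W\,e\bullet\zeta-W_u\,w .
\end{align*}
In the last step we used $(ie)_u=-e$. The first two terms give $d\eta$, because $(ie)\bullet dz=du+m\,ds$. By \eqref{eq:vol}, the last two terms add up to $\vol(U,F_u,F_s)$.
\end{proof}

\subsection{Closed chains of strips}

\begin{Definition}
A \emph{chain} is a sequence of strips $(F_j)_{j\in\Z}$ such that, for every $j$,
\begin{enumerate}[{\rm (a)}]
\item the terminal edge of $F_j$ and the initial edge of $F_{j+1}$ are the same parametrized curve;
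\item the forms $(ie)\bullet dz$ of the two strips agree along this curve.
\end{enumerate}
We identify the chain with the continuous map $F:\R^2\to\He^1$ given by $F(s,j+v)=F_j(s,2v\ell_j(s))$ for $0\le v\le1$.
\end{Definition}

\begin{Theorem}\label{thm:chain}
Suppose that a chain $F$ is invariant under a lattice $\Lambda\subset\R\times\Z$ of rank two and induces an injective map of $\R^2/\Lambda$. Then its image is the boundary of a bounded connected open set $E$ of finite Euclidean perimeter, and $E$ is stationary with mean curvature $1$. Off the edges, the exterior horizontal unit normal of $E$ is $e$.
\end{Theorem}

\begin{proof}
By the Jordan--Brouwer theorem, the embedded torus is the common boundary of the two components of its complement. Let $E$ be the bounded one. The torus has finite $\mathcal H^2$ measure, so $E$ has finite Euclidean perimeter \cite[4.5.11]{Fe}. The push-forward of the oriented torus $\R^2/\Lambda$ under the Lipschitz map $F$ is an integral cycle of multiplicity one. By the constancy theorem \cite[4.1.7]{Fe} it is, up to sign, the boundary of $E$. Hence there is a sign $\lambda\in\{1,-1\}$, independent of $U$, such that
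\[
\int\vol(U,F_u,F_s)\,ds\,du=\lambda\,\frac{d}{d\tau}\Big|_{\tau=0}|\Psi_\tau(E)| .
\]
The integral is taken over all strips modulo $\Lambda$.

By \eqref{eq:per}, $\Per(\Psi_\tau(E))$ is the integral of the perimeter element of $\Psi_\tau\circ F$. This element is uniformly Lipschitz in $\tau$, and it is differentiable at $\tau=0$ off the edges. We may therefore differentiate under the integral sign and apply Lemma \ref{lem:firstvar}. The form $\eta$ is smooth on each closed strip. On an edge it equals $w\,(ie)\bullet dz$, because $W=0$ there. By condition (b), the boundary terms of adjacent strips cancel in Stokes' theorem. So $E$ is stationary with mean curvature $\lambda$, and Remark \ref{rem:mink} gives $\lambda=1$. With this sign, \eqref{eq:vol} shows that $e$ is the exterior horizontal normal.
\end{proof}

\section{An integrable family of chains}\label{sec:flow}

\subsection{A flow and a commuting map}

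Fix real parameters $p_0,q_0,g,\varepsilon$ and define, for $z\in\C$,
\[
\varphi(z)=\re z+\tfrac\varepsilon2|z|^2,\qquad p(z)=p_0+g\varphi(z),\qquad q(z)=q_0+g\varphi(z).
\]
We will use the identity
\begin{equation}\label{eq:phi}
\varphi(z+v)-\varphi(z+v')=(v-v')\bullet(1+\varepsilon z)\qquad\text{if }|v|=|v'|.
\end{equation}

A \emph{state} is a point $\xi=(b,t,e)\in\He^1\times\bS^1$, and we always write $a=b-e$. One should think of $b$ as the endpoint of an arc of the unit circle centred at $a$. Let $\Phi_s$ be the local flow of the system
\begin{equation}\label{eq:ode}
b'=\big(-1+iq(b)\big)e,\qquad e'=i\big(p(a)+q(b)\big)e,\qquad t'=\tfrac12\,b\times b' .
\end{equation}
Given the second equation, the first is equivalent to $a'=-(1+ip(a))e$.

We also define a map $M(b,t,e)=(\tilde b,\tilde t,\tilde e)$ by
\begin{equation}\label{eq:M}
f=\frac{q(b)+i}{q(b)-i}\,e,\qquad \tilde a=b-f,\qquad \tilde e=\frac{p(\tilde a)+i}{p(\tilde a)-i}\,f,\qquad \tilde b=\tilde a+\tilde e,
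\end{equation}
and $\tilde t=t+\ell+\frac12\tilde a\times(\tilde e-f)$, where $\ell\in(0,\pi)$ and $\cot\ell=p(\tilde a)$. Note that $\tilde e=\mathrm e^{2i\ell}f$.

In the proofs of this section we write $p,q,\tilde p,\tilde q$ for $p(a),q(b),p(\tilde a),q(\tilde b)$.

\begin{Lemma}\label{lem:commute}
If $\xi(s)$ solves \eqref{eq:ode}, then so does $M\xi(s)$. If $(\xi_j)_{j\in\Z}$ are solutions on $\R$ with $\xi_{j+1}=M\xi_j$, then the curves $(b_j,t_j)$ are the consecutive edges of a chain.
\end{Lemma}

\begin{proof}
From \eqref{eq:ode} and \eqref{eq:M} we get
\begin{equation}\label{eq:half1}
b'=(1+iq)f,\qquad f-e=\frac{2b'}{1+q^2}.
\end{equation}
Since $q'=g(1+\varepsilon b)\bullet b'$, identity \eqref{eq:phi} gives
\[
\tilde p-p=g\,(e-f)\bullet(1+\varepsilon b)=-\frac{2q'}{1+q^2}.
\]
The right side is the derivative of the argument of $(q+i)/(q-i)$. Hence $f'=i(\tilde p+q)f$, and therefore
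\begin{equation}\label{eq:half2}
\tilde a'=(1-i\tilde p)f=-(1+i\tilde p)\tilde e,\qquad f-\tilde e=\frac{2\tilde a'}{1+\tilde p^2}.
\end{equation}
In the same way,
\[
\tilde q-q=g\,(\tilde e-f)\bullet(1+\varepsilon\tilde a)=-\frac{2\tilde p'}{1+\tilde p^2},
\]
so that $\tilde e'=i(\tilde p+\tilde q)\tilde e$. Thus $M\xi$ satisfies the first two equations of \eqref{eq:ode}.

By \eqref{eq:half2}, the functions $\tilde a,f,\tilde p,t$ define a strip. Its initial edge is $(b,t)$ and its terminal edge is $(\tilde b,\tilde t)$. The latter is horizontal by Lemma \ref{lem:W}, which is the third equation. Finally, \eqref{eq:ode} and \eqref{eq:half1} give $(ie)\bullet b'=q=(if)\bullet b'$. This is condition (b) for a chain.
\end{proof}

\subsection{Symmetries and a first integral}

Let $K$ be the vector field on $\He^1$ with projection $i(1+\varepsilon z)$ and $\omega(K)=-\varphi$. It depends smoothly on $\varepsilon$, it commutes with $T$, and $L_K\omega=0$ by \eqref{eq:lie}. The maps
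\[
G_{\alpha,\beta}=\exp(\alpha K+\beta T),\qquad\alpha,\beta\in\R,
\]
preserve $\omega$ and project to rigid motions of $\C$ which preserve $\varphi$. They act on states, with $e\mapsto\mathrm e^{i\varepsilon\alpha}e$. This action commutes with $\Phi_s$ and with $M$.

\begin{Remark}\label{rem:rot}
If $\varepsilon=0$, then $G_{\alpha,\beta}$ projects to the translation by $i\alpha$. If $\varepsilon\ne0$, then the field $K-\frac1{2\varepsilon}T$ has projection $i\varepsilon(z+1/\varepsilon)$, and $\omega$ takes the value $-\frac\varepsilon2|z+1/\varepsilon|^2$ on it. So it is a left translate of $\varepsilon$ times the generator of the rotations $(z,t)\mapsto(\mathrm e^{i\theta}z,t)$. Consequently, if $\alpha+2\varepsilon\beta=0$, then $G_{\alpha,\beta}$ is the rotation through the angle $\varepsilon\alpha$ about the vertical line over $-1/\varepsilon$.
\end{Remark}

\begin{Lemma}\label{lem:J}
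The function
\[
J=q_0\varphi(a)+p_0\varphi(b)+g\varphi(a)\varphi(b)-e\times(1+\varepsilon a)
\]
is invariant under $\Phi_s$, $M$ and $G_{\alpha,\beta}$.
\end{Lemma}

\begin{proof}
Put $A=1+\varepsilon a$, $B=1+\varepsilon b=A+\varepsilon e$ and $\tilde A=1+\varepsilon\tilde a$. The map $G_{\alpha,\beta}$ rotates $e$ and $A$ through the same angle, so it preserves $J$. Along \eqref{eq:ode} we have
\[
A\bullet a'=-e\bullet A-p\,e\times A,\qquad B\bullet b'=-e\bullet A-\varepsilon+q\,e\times A,\qquad (e\times A)'=-(p+q)\,e\bullet A-\varepsilon p .
\]
Hence $J'=q\,A\bullet a'+p\,B\bullet b'-(e\times A)'=0$.

Next, $e\times A=e\times B$ and $f\times B=f\times\tilde A$. Using \eqref{eq:phi} we obtain
\[
J(M\xi)-J(\xi)=\big[q\,(e-f)\bullet B+(e+f)\times B\big]+\big[\tilde p\,(\tilde e-f)\bullet\tilde A-(\tilde e+f)\times\tilde A\big].
\]
By \eqref{eq:M}, $e+f=iq(e-f)$ and $\tilde e+f=-i\tilde p(\tilde e-f)$. So both brackets vanish.
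\end{proof}

\section{Embedded stationary tori}\label{sec:tori}

\subsection{Columns and their periods}

From now on we describe $p_0$ and $q_0$ by two angles with $0<\psi<\chi<\pi$ and $\psi<\pi/2$. We set
\[
p_0=\cot\chi,\qquad q_0=-\cot(\chi-\psi),\qquad\gamma=p_0+q_0<0,\qquad \rho=\frac{\sin\chi}{\sin\psi},\qquad d=\frac{\sin(\chi-\psi)}{\sin\psi},
\]
and
\[
\mu(\chi)=\frac{\chi-\sin\chi\cos\chi}{\sin^2\chi}.
\]
The addition formulas give
\begin{equation}\label{eq:trig}
\gamma=-\frac1{d\sin\chi},\qquad d+\mathrm e^{i\chi}=\rho\,\mathrm e^{i\psi},\qquad 1-p_0q_0=-\gamma\cot\psi .
\end{equation}
The \emph{centre} of a state is
\[
c(\xi)=b-\frac{q_0+i}{\gamma}\,e=a+\frac{p_0-i}{\gamma}\,e .
\]
Direct substitution of \eqref{eq:ode}, and of the relations $(q(b)+i)e=(q(b)-i)f$ and $(p(\tilde a)-i)\tilde e=(p(\tilde a)+i)f$, yields the exact formulas
\begin{align}
c'&=-ig\big[(b-c)\varphi(a)+(a-c)\varphi(b)\big],\label{eq:cflow}\\
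c(M\xi)-c(\xi)&=\frac g\gamma\big[(f-e)\varphi(b)+(f-\tilde e)\varphi(\tilde a)\big].\label{eq:cmap}
\end{align}
Let $\xi_*$ be the state with $c=0$, $t=0$ and $e=1$.

Suppose that $g=0$. Then $\Phi_s$ and $M$ do not depend on $\varepsilon$, and they preserve the centre. On states with $c=0$ we have $|b|=\rho$ and $\tilde a=d\,\mathrm e^{i\chi}f$. On these states $\Phi_s$ is the rotation through $\gamma s$ combined with the vertical translation by $\rho^2\gamma s/2$. The map $M$ is the rotation through $2\psi$ combined with the vertical translation by
\[
\chi+d\sin\chi=\rho^2\big(\mu(\chi)\sin^2\psi+\sin\psi\cos\psi\big).
\]
The chain generated by $\xi_*$ is then invariant under screw motions. We call it a \emph{column}.

\begin{Lemma}\label{lem:periods}
Near any parameter value with $g=\varepsilon=0$ there are smooth real functions $S,\sigma,X_1,X_2,\beta_1,\beta_2$ of $(\psi,\chi,g,\varepsilon)$ such that
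\begin{equation}\label{eq:periods}
\Phi_S\,\xi_*=G_{gX_1,\beta_1}\,\xi_*,\qquad M\xi_*=\Phi_\sigma\,G_{gX_2,\beta_2}\,\xi_* .
\end{equation}
For $g=\varepsilon=0$ their values are $S=2\pi/\gamma$, $\sigma=2\psi/\gamma$ and
\begin{align*}
X_1&=\frac{2\pi\cot\psi}{\gamma^2},&\beta_1&=\pi\rho^2,\\
X_2&=\frac{2(1-\psi\cot\psi)}{\gamma^2},&\beta_2&=\rho^2\big(\mu(\chi)\sin^2\psi+\sin\psi\cos\psi-\psi\big).
\end{align*}
\end{Lemma}

\begin{proof}
For small $r\in\R$, let $\xi_r$ be the state with $c=r$, $t=0$ and $e=1$. If $g=\varepsilon=0$, then $J=\gamma\re c$. In that case $\Phi_s$ fixes $c$ and turns $e$ with speed $\gamma\ne0$, while $G_{\alpha,\beta}$ fixes $e$ and adds $i\alpha$ to $c$. Hence
\[
(s,\alpha,\beta,r)\mapsto\Phi_sG_{\alpha,\beta}\,\xi_r
\]
is a local diffeomorphism at $0$, and $\partial_rJ(\xi_r)\ne0$. Both facts persist for nearby parameters. By Lemma \ref{lem:J}, every state near $\xi_*$ on which $J$ takes the value $J(\xi_*)$ is therefore of the form $\Phi_sG_{\alpha,\beta}\xi_*$. The small numbers $s,\alpha,\beta$ are unique and depend smoothly on the data.

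For $g=0$, the states $\Phi_{2\pi/\gamma}\xi_*$ and $\Phi_{-2\psi/\gamma}M\xi_*$ are vertical translates of $\xi_*$, by the amounts listed as $\beta_1$ and $\beta_2$. For small $g$ we undo these translations and apply the preceding observation. This gives \eqref{eq:periods}, with smooth functions $\alpha_1,\alpha_2$ in place of $gX_1,gX_2$, and it gives the stated values of $S,\sigma,\beta_1,\beta_2$. Since $\alpha_j$ vanishes whenever $g=0$, the quotient $X_j=\alpha_j/g$ is smooth.

To compute $X_j$, let $\varepsilon=0$ and $\xi(s)=\Phi_s\xi_*$. By \eqref{eq:periods} and Remark \ref{rem:rot},
\begin{equation}\label{eq:drift}
igX_1=c(\xi(s+S))-c(\xi(s)),\qquad igX_2=c(M\xi(s))-c(\xi(s+\sigma)).
\end{equation}
To first order in $g$, the brackets in \eqref{eq:cflow} and \eqref{eq:cmap} may be evaluated on the column. There $c=0$, and $a,b,\tilde a$ are constant multiples of $\mathrm e^{i\gamma s}$. Also $a\bullet b=(1-p_0q_0)/\gamma^2=-\gamma^{-1}\cot\psi$ by \eqref{eq:trig}. Since $b\re a+a\re b=a\bullet b+ab$, we find
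\[
c'=ig\Big(\frac{\cot\psi}{\gamma}-ab\Big)+O(g^2).
\]
On the column, \eqref{eq:half1} and \eqref{eq:half2} read $f-e=2ib/(\gamma|b|^2)$ and $f-\tilde e=2i\tilde a/(\gamma|\tilde a|^2)$. Hence
\[
c(M\xi)-c(\xi)=\frac{ig}{\gamma^2}\Big(2+\frac{b^2}{|b|^2}+\frac{\tilde a^2}{|\tilde a|^2}\Big)+O(g^2).
\]
We insert these expressions in \eqref{eq:drift} and average over an interval of $s$ of length $2\pi/|\gamma|$. This removes all multiples of $\mathrm e^{2i\gamma s}$. At $g=0$ we are left with $X_1=S\gamma^{-1}\cot\psi$ and $X_2=2\gamma^{-2}-\sigma\gamma^{-1}\cot\psi$.
\end{proof}

\subsection{Closing the periods}

We have $\mu'(\chi)=2(\sin\chi-\chi\cos\chi)/\sin^3\chi>0$, and $\mu$ maps $(0,\pi)$ onto $(0,\infty)$. So for each integer $k\ge1$ there are unique $\psi_k\in(0,\pi/2)$ and $\chi_k\in(0,\pi)$ with
\begin{equation}\label{eq:k}
\tan\psi_k-\psi_k=\frac\pi k,\qquad\mu(\chi_k)=\tan\psi_k .
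\end{equation}
Both angles tend to $0$ as $k\to\infty$. Since $\mu(\chi)<\tan\chi$ on $(0,\pi/2)$, we have $\psi_k<\chi_k$. The second equation of \eqref{eq:k} also gives
\begin{equation}\label{eq:acute}
\sin\chi_k\,\cos(\chi_k-\psi_k)=\chi_k\cos\psi_k>0 .
\end{equation}

\begin{Lemma}\label{lem:close}
Fix $k\ge1$. For every sufficiently large integer $N$ there are parameters $(\psi,\chi,g,\varepsilon)$ with $\varepsilon>0$ such that $R=G_{gX_2,\beta_2}$ is the rotation through $-2\pi/N$ about the vertical line over $-1/\varepsilon$, and
\begin{equation}\label{eq:closed}
\Phi_S\,\xi_*=R^k\xi_*,\qquad M\xi_*=\Phi_\sigma R\,\xi_* .
\end{equation}
These parameters converge to $(\psi_k,\chi_k,0,0)$ as $N\to\infty$.
\end{Lemma}

\begin{proof}
For $g=\varepsilon=0$, Lemma \ref{lem:periods} gives
\begin{align*}
X_1-kX_2&=\frac{2k\cot\psi}{\gamma^2}\Big(\frac\pi k+\psi-\tan\psi\Big),\\
\beta_1-k\beta_2&=k\rho^2\Big(\frac\pi k+\psi-\sin\psi\cos\psi-\mu(\chi)\sin^2\psi\Big).
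\end{align*}
By \eqref{eq:k}, both expressions vanish at $(\psi_k,\chi_k)$. At that point their Jacobian matrix with respect to $(\psi,\chi)$ is triangular with nonzero diagonal entries. By the implicit function theorem, the equations $X_1=kX_2$ and $\beta_1=k\beta_2$ determine $\psi$ and $\chi$ as smooth functions of $(g,\varepsilon)$ near $(0,0)$. Then \eqref{eq:closed} holds.

At $(0,0)$ we have $X_2>0$ and $\beta_2=\pi\rho^2/k>0$. So the equation $gX_2+2\varepsilon\beta_2=0$ determines a smooth function $g(\varepsilon)$ with $g(0)=0$. By Remark \ref{rem:rot}, $R$ is now the rotation through $-2\varepsilon^2\beta_2$. For large $N$, the intermediate value theorem gives a small $\varepsilon>0$ with $2\varepsilon^2\beta_2=2\pi/N$.
\end{proof}

With these parameters, the first equation of \eqref{eq:closed} shows that $\xi(s)=\Phi_s\xi_*$ exists for all $s\in\R$. The solutions $\xi_j(s)=R^j\xi(s+j\sigma)$ satisfy $M\xi_j=\xi_{j+1}$. By Lemma \ref{lem:commute} they define a chain $F^N:\R^2\to\He^1$, and
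\[
F^N(s+S,v)=R^kF^N(s,v),\qquad F^N(s,v+1)=R\,F^N(s+\sigma,v).
\]
Put $\mathbf m=(S+k\sigma,-k)$ and $\mathbf l=(-\sigma,1)$. These vectors are independent because $S\ne0$. For $P\in\R^2$ we have
\begin{equation}\label{eq:equiv}
F^N(P+\mathbf m)=F^N(P),\qquad F^N(P+\mathbf l)=R\,F^N(P).
\end{equation}
Hence $F^N$ is invariant under the lattice $\Lambda_N=\Z\mathbf m+\Z N\mathbf l$.

\subsection{Embeddedness}

\begin{Lemma}\label{lem:embedded}
For fixed $k$ and large $N$, the map $F^N$ is injective on $\R^2/\Lambda_N$.
\end{Lemma}

\begin{proof}
As $N\to\infty$, the maps $F^N$ converge to the column $F^\infty$ with angles $(\psi_k,\chi_k)$. The convergence is smooth on compact subsets of each closed strip $\R\times[j,j+1]$. On a strip of the column we have $z=\mathrm e^{i\chi}f\,(d+\mathrm e^{i(u-\chi)})$ with $0\le u\le2\chi$. By \eqref{eq:trig} and \eqref{eq:acute},
\[
z\times z_u=z\bullet e=1+d\cos(u-\chi)\ge1+d\cos\chi=\rho\cos(\chi-\psi)>0 .
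\]
Thus $z\ne0$ on the column, and a continuous branch of $\arg z$ has the form
\[
\vartheta^\infty(s,v)=\gamma s+h(v),\qquad h(v+1)=h(v)+2\psi,
\]
where $h'>0$ on each interval $[j,j+1]$. Translation by the limit of $\mathbf m$ increases $\vartheta^\infty$ by $2\pi$.

On any fixed rectangle and for large $N$, the map $F^N$ therefore has a branch $\vartheta^N$ of $\arg z$ which is close to $\vartheta^\infty$. It satisfies
\begin{equation}\label{eq:mono}
\partial_v\vartheta^N>0,\qquad\partial_s\vartheta^N<0
\end{equation}
on each closed strip. Moreover $\vartheta^N(P+\mathbf m)-\vartheta^N(P)=2\pi$, since this difference lies in $2\pi\Z$ and is close to $2\pi$.

Now suppose that $F^N(P)=F^N(Q)$. We first move $P$ and $Q$ into a bounded set independent of $N$. Let $D$ be the parallelogram spanned by $\mathbf m$ and $\mathbf l$. The sets $D$ and $F^N(D)$ are bounded uniformly in $N$. By \eqref{eq:equiv} we may translate both points by the same multiple of $\mathbf l$, and each of them by an element of $\Lambda_N$. So we may assume that $P\in D$ and $Q=Q_0+j\mathbf l$, with $Q_0\in D$ and $|j|\le N/2$. Then
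\[
F^N(P)=G_{jgX_2,\,j\beta_2}\,F^N(Q_0).
\]
This map projects to a rotation about $-1/\varepsilon$ through an angle $\theta=\varepsilon jgX_2\in[-\pi,\pi]$. It moves the points of a fixed bounded set by at least $2(\varepsilon^{-1}-C)\sin(|\theta|/2)$. Hence $jgX_2=\theta/\varepsilon$ is bounded, and so is $G_{jgX_2,0}F^N(Q_0)$. It follows that the vertical translation $j\beta_2$ is bounded. As $\beta_2$ has a positive limit, $j$ is bounded.

After adding a bounded multiple of $\mathbf m$ to $Q$, we may also assume that $\vartheta^N(P)=\vartheta^N(Q)$. Choose a rectangle $[-r,r]\times[-r',r']$, independent of $N$, which contains $P$ and $Q$. Take $r'$ so large that $\vartheta^N$ exceeds $\vartheta^N(P)$ on the upper side and is smaller than $\vartheta^N(P)$ on the lower side.

By \eqref{eq:mono}, the level set of $\vartheta^N$ through $P$ and $Q$ is then a continuous graph $v=v(s)$ over $[-r,r]$. It meets the edges at finitely many points and is smooth elsewhere. Along this graph we have $z\times dz=0$, so
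\[
dt=\omega=W\,ds .
\]
By Lemma \ref{lem:W}, $t$ is strictly increasing in $s$ along the graph. Since $t(P)=t(Q)$, we conclude that $P=Q$.
\end{proof}

We can now prove Theorem \ref{intro1} in a more precise form.

\begin{Theorem}\label{thm:main}
For every $k\ge1$ and every sufficiently large $N$, the image of $F^N$ is an embedded torus. It bounds a connected open set $E_{k,N}$ of finite Euclidean perimeter, and the following statements hold.
\begin{enumerate}[{\rm (a)}]
\item $E_{k,N}$ is stationary with mean curvature $1$.
\item Outside finitely many closed horizontal curves, $\partial E_{k,N}$ is a real analytic surface without characteristic points.
\item The horizontal unit normal has one-sided limits along these curves. As $N\to\infty$, its jump converges uniformly to $2\sin(\chi_k-\psi_k)$, and this number tends to $0$ as $k\to\infty$.
\item $\Per(E_{k,N})^4/|E_{k,N}|^3\to\infty$ as $N\to\infty$.
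\end{enumerate}
\end{Theorem}

\begin{proof}
The existence of $E_{k,N}$ and statement (a) follow from Lemma \ref{lem:embedded} and Theorem \ref{thm:chain}. The edges are the images of $(\R\times\Z)/\Lambda_N$, which is a finite union of circles. So (b) follows from Lemma \ref{lem:W}.

Across an edge the normal changes from $e$ to $f$, and $|f-e|=2(1+q(b)^2)^{-1/2}$ by \eqref{eq:M}. The function $q$ is invariant under $R$. Hence $q(b)$ converges to $-\cot(\chi_k-\psi_k)$, uniformly on all edges. This gives (c).

By \eqref{eq:equiv}, the torus consists of $N$ rotated copies of $F^N(D)$. The perimeter of this piece converges to that of the corresponding piece of the column, which is positive. Thus $\Per(E_{k,N})\to\infty$. Since $|E_{k,N}|=\frac34\Per(E_{k,N})$ by Remark \ref{rem:mink}, we obtain (d).
\end{proof}

The quotient in (d) is invariant under isometries and dilations. So for each $k$ infinitely many of these sets are distinct. Choosing first $k$ and then $N$ large gives Theorem \ref{intro1}.

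\section{Contact variations in all dimensions}\label{sec:contact}

Let $n\geq1$, and let $\Theta$ be the generator of the rotations $(z,t)\mapsto(\mathrm e^{i\theta}z,t)$ of $\He^n$. The examples of this section come from a weighted volume which contact deformations preserve to first order.

\begin{Lemma}\label{lem:invariant}
Let $E$ be a smooth bounded domain which is invariant under the flow of $\Theta$ and whose closure does not meet $\{z=0\}$. Then every contact vector field $U$ satisfies
\[
\int_{\partial E}|z|^{-2n-2}\langle U,\mathbf n\rangle\,d\mathcal H^{2n}=0 .
\]
\end{Lemma}

\begin{proof}
Let $\zeta$ be the projection of $U$ and let $w=\omega(U)$. Evaluating \eqref{eq:lie} on $T$ gives $L_U\omega=(Tw)\omega$. Since $\vol$ is a constant multiple of $\omega\wedge(d\omega)^n$, it follows that $\dive U=(n+1)Tw$. Evaluating \eqref{eq:lie} on the horizontal field $\Theta+\frac12|z|^2T$, whose projection is $iz$, gives
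\[
\zeta\bullet z=\Theta w+\tfrac12|z|^2\,Tw .
\]
Hence
\[
\dive\big(|z|^{-2n-2}U\big)=-(2n+2)\,\Theta\big(|z|^{-2n-4}w\big).
\]
The integral of the right side over $E$ vanishes, because the flow of $\Theta$ preserves $E$ and Lebesgue measure.
\end{proof}

\begin{Theorem}\label{thm:contact}
For every sufficiently small $\delta>0$ there is a contact stationary domain of the form
\[
E=\{(z,t)\in\He^n:1-\delta<|z|<1+\delta,\ |t|<h(|z|)\}.
\]
Its boundary is real analytic, has no characteristic points and is diffeomorphic to $\bS^1\times\bS^{2n-1}$.
\end{Theorem}

\begin{proof}
Let $\mathcal V$ be the span of the functions $r$, $r^{1-2n}$ and $r^{-2n-1}$. Their Wronskian does not vanish at $r=1$. So $\mathcal V$ contains functions $u_j=(r-1)^j+O(|r-1|^3)$ for $j=0,1,2$. In the variable $x=(r-1)/\delta$, the functions $\delta^{-j}u_j$ converge to $x^j$ in $\mathcal C^1([-1,1])$ as $\delta\to0$.

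Hence for small $\delta$ and $|\kappa|\le\frac14$ there is a unique $f\in\mathcal V$ which takes the values $-1,\kappa,1$ at $x=-1,0,1$. It converges to $x+\kappa(1-x^2)$ in $\mathcal C^1$, uniformly in $\kappa$. In particular $df/dx\ge\frac14$ for small $\delta$. Define
\[
h(r)=-\int_{1-\delta}^r\frac{y\,f(y)}{2\sqrt{1-f(y)^2}}\,dy .
\]
The bound on $df/dx$ justifies dominated convergence. So $h(1+\delta)$ is continuous in $\kappa$, and $-2h(1+\delta)/\delta$ converges as $\delta\to0$ to the integral of $f/\sqrt{1-f^2}$ over $[-1,1]$ for the limit function $f=x+\kappa(1-x^2)$. This limit has the sign of $\kappa$. For small $\delta$ we can therefore choose $\kappa$ so that $h(1+\delta)=0$.

Since $f$ changes sign once, $h$ is positive on $(1-\delta,1+\delta)$. The function $1-f^2$ has simple zeros at both endpoints, so $h^2$ is analytic on the closed interval and has simple zeros there too. Thus $\partial E=\{t^2=h(|z|)^2\}$ is a real analytic hypersurface diffeomorphic to $\bS^1\times\bS^{2n-1}$. If $n_r$ and $n_t$ are the radial and vertical components of $\mathbf n$, then $|\mathbf n_H|^2=n_r^2+\frac14r^2n_t^2>0$. So there are no characteristic points.

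For such a boundary, the first variation of $\Per$ along $U$ is $\int_{\partial E}H\langle U,\mathbf n\rangle\,d\mathcal H^{2n}$. Here $H$ is the divergence of any horizontal unit extension of the horizontal unit normal; see \cite{RR06}. On the two graphs $t=\pm h(r)$ we use the extension that is independent of $t$. Its component along $z/r$ is
\[
\frac{-h'}{\sqrt{h'^2+r^2/4}}=f(r).
\]
The remaining part is a function of $r$ times $\Theta+\frac12r^2T$, and has zero divergence. Writing $f=Ar+Br^{-2n-1}+Cr^{1-2n}$, we obtain
\[
H=r^{1-2n}\big(r^{2n-1}f\big)'=2nA-2B\,r^{-2n-2}.
\]
By continuity this holds on all of $\partial E$. Lemma \ref{lem:invariant} now shows that $E$ is contact stationary with $\lambda=2nA$.
\end{proof}

\end{document}
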